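\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title[A simple counterexample to local monomialization]{A simple counterexample to local monomialization in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note contains a short proof of Cutkosky's theorem \cite{C3} that local monomialization along a valuation can fail in positive characteristic.

To monomialize a dominant morphism of varieties is to blow up the source and the target until the morphism is given by monomials in suitable coordinates. In the local version of the problem one fixes a valuation, and asks for a monomial form only at its centers. Such a form can always be reached in characteristic zero (\cite{C1}, \cite{C2}). In positive characteristic and dimension two, it can be reached when the extension of valuations has no defect (\cite{CP}, \cite{C4}).

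\subsection{Local Monomialization.}

Let $K^*/K$ be a finite separable extension of algebraic function fields over a field $k$. Let $A$ and $B$ be algebraic local rings of $K$ and $K^*$ with $B$ dominating $A$, and let $\nu^*$ be a valuation of $K^*$ dominating $B$. The terminology is recalled in Section \ref{SecNot}.

\begin{Definition}\label{DefMon}
Let $R$ and $S$ be regular local rings of the same dimension $d$, with $S$ dominating $R$. The extension $R\rightarrow S$ is called monomial if, for some regular parameters $u_1,\ldots,u_d$ of $R$ and $x_1,\ldots,x_d$ of $S$,
$$
u_i=\delta_i x_1^{a_{i1}}\cdots x_d^{a_{id}}\qquad (1\le i\le d),
$$
where the $\delta_i$ are units of $S$, the $a_{ij}$ are nonnegative integers, and $\det(a_{ij})\ne 0$.
\end{Definition}

\begin{Definition}\label{DefWeak}
A weak local monomialization of $A\rightarrow B$ along $\nu^*$ is a monomial extension $A'\rightarrow B'$ of regular algebraic local rings of $K$ and $K^*$, where $A'$ dominates $A$, $B'$ dominates $B$, and $\nu^*$ dominates $B'$.
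\end{Definition}

For a local monomialization one also requires $A\rightarrow A'$ and $B\rightarrow B'$ to be composed of local blowups of regular primes. The following theorem therefore rules out both notions. It is proved in Section \ref{SecCE}.

\begin{Theorem}\label{TheoremMain} (Cutkosky, Theorem 1.4 \cite{C3})
Suppose that $k$ is a field of characteristic $p>0$ having at least three elements, and that $n\ge 2$. Then one can find a finite separable extension $K^*/K$ of $n$ dimensional function fields over $k$, regular algebraic local rings $A$ of $K$ and $B$ of $K^*$ with $B$ dominating $A$, and a valuation $\nu^*$ of $K^*$ dominating $B$, such that $A\rightarrow B$ has no weak local monomialization along $\nu^*$.
\end{Theorem}

The only earlier proof that we know of is the one in \cite{C3}. Related examples, concerning stable forms and the failure of strong local monomialization, are given in Theorem 7.38 \cite{CP}, \cite{C5} and \cite{C6}.

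The example of \cite{C3} is $u=x^p(1+y)$, $v=y^p+x$. There $v$ is a monomial in each of the rings which must be examined, so the work lies in excluding every choice of a second parameter. Weierstrass preparation reduces this parameter to $u-\phi(v)$ with $\phi$ an unknown power series. The possible cancellations in $u-\phi(v)$ are then analyzed in three separate cases.

We remove this step by replacing the smooth curve $v=0$ with a cusp. For a power $q\ge 3$ of $p$, we take
\begin{equation}\label{eqEx}
u=x^q(1+y),\qquad v=y^q+x^{q-1}.
\end{equation}
Adding a multiple of $u$ to $v$ gives a cusp of the same kind, so every regular system of parameters of $A$ contains such a cusp. Just before the last blowup of its embedded resolution, the total transform of the cusp has three components through one point (a classical picture; see Example V.3.9.1 \cite{H} for $q=3$). A monomial has at most two. Thus a single factorization, formula (\ref{eqThree}) below, disposes of all parameters and all intermediate rings at once. After the last blowup, the cusp reappears. The argument uses no completions or power series, and has no separate cases for the intermediate rings.

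The framework is that of \cite{C3}. From there we take the idea of a form which reproduces itself under quadratic transforms, the unit $1+y$ which makes it do so, the use of Theorem \ref{ThmFact} and of 2) of Lemma \ref{LemmaMon} to limit the pairs of rings to be considered, and the passage from $n=2$ to $n>2$. What is new is the cuspidal form and the obstruction which it provides.

\section{Notation and Preliminaries}\label{SecNot}

\subsection{Local algebra.}
We write $m_R$ for the maximal ideal of a local ring $R$. A local ring $S$ dominates $R$ if $R\subset S$ and $m_R\subset m_S$. An algebraic local ring of a function field $K$ over $k$ is a localization $R$, at a prime ideal, of a finitely generated $k$-algebra with quotient field $K$. If $R/m_R$ is algebraic over $k$, then this prime is maximal, and so $\dim R=\mbox{trdeg}_kK$.

\subsection{Valuation Theory}\label{SubVal}
A valuation dominates $R$ if its valuation ring does. By Chevalley's extension theorem (Lemma 5.19 and Theorem 5.21 \cite{AM}), every local subring $R$ of a field $L$ is dominated by a valuation of $L$ whose residue field is algebraic over $R/m_R$.

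\subsection{Quadratic transforms of two dimensional regular local rings}
In this subsection $R$ and $S$ are regular local rings of dimension two. Let $x,y$ be regular parameters of $R$. A quadratic transform of $R$ is the local ring $R_1$ of a closed point on the blowup of $m_R$. After possibly interchanging $x$ and $y$, it is the localization of $R[y/x]$ at a maximal ideal containing $x$. In particular, $m_RR_1=xR_1$ is principal. The ring $R[y/x]/(x)$ is a polynomial ring in $y/x$ over $R/m_R$. So for each $\alpha\in R$ there is a quadratic transform with regular parameters $x,\,y/x-\alpha$, and its residue field is $R/m_R$.

\begin{Theorem}\label{ThmFact} (Theorem 3 \cite{Ab})
If $S$ dominates $R$ and has the same quotient field, then $S$ is obtained from $R$ by finitely many quadratic transforms.
\end{Theorem}

A valuation dominates at most one quadratic transform of a given ring. Hence, if $\nu$ dominates all terms of an infinite sequence of quadratic transforms starting at $R$, then any $S$ as in Theorem \ref{ThmFact} which is dominated by $\nu$ is a term of that sequence.

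We call an element $f$ a {\it monomial in $S$} if $f=\delta x^ay^b$ for some unit $\delta$, some regular parameters $x,y$ of $S$, and some $a,b\ge 0$. In the unique factorization domain $S$, a monomial has at most two nonassociate prime factors.

\begin{Lemma}\label{LemmaMon} The following statements hold.
\begin{enumerate}
\item[1)] A monomial in $S$ is a monomial in every quadratic transform of $S$.
\item[2)] If $R\rightarrow S$ is monomial, then there is a ring $R'$, obtained from $R$ by finitely many quadratic transforms, such that $R'\rightarrow S$ is monomial and $m_{R'}S$ is not principal.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Let the monomial be $\delta x^ay^b$. By symmetry we may assume that the transform is a localization of $S[y/x]$ at a maximal ideal containing $x$. There $x$ is a regular parameter, and $y/x$ is either a unit or a second regular parameter. Now write $\delta x^ay^b=\delta x^{a+b}(y/x)^b$.

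2) Let $u=\delta_1x^ay^b$ and $v=\delta_2x^cy^d$ be as in Definition \ref{DefMon}. If $m_RS$ is principal, then one of $u,v$ divides the other in the local ring $S$, say $u\mid v$. The monomial $v/u$ is not a unit, because $ad-bc\ne 0$. So $S$ dominates the quadratic transform $R_1$ with regular parameters $u,\,v/u$. The extension $R_1\rightarrow S$ is monomial, with the same determinant and a smaller sum of exponents. We conclude by induction on this sum.
\end{proof}

\section{A Cuspidal Counterexample to Local Monomialization}\label{SecCE}

We begin the proof of Theorem \ref{TheoremMain} with the case $n=2$. Fix a power $q\ge 3$ of $p$. Let $K^*=k(x,y)$ be a rational function field in two variables, define $u,v$ by (\ref{eqEx}), and set $K=k(u,v)$. The Jacobian determinant of $u,v$ is $x^{2q-2}\ne 0$, so $\Omega_{K^*/K}=0$. Hence $K^*/K$ is finite and separable, and $u,v$ are algebraically independent over $k$. The rings of the theorem are
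\begin{equation}\label{eqAB}
A=k[u,v]_{(u,v)},\qquad B=k[x,y]_{(x,y)}.
\end{equation}

More generally, let $A$ and $B$ be any two dimensional regular local rings which contain $k$ and have residue field $k$, with $B$ dominating $A$. We call $A\rightarrow B$ {\it cuspidal} if there are regular parameters $u,v$ of $A$ and $x,y$ of $B$, and units $\epsilon,\eta$ of $B$, such that
\begin{equation}\label{eqCusp}
u=x^q(1+y),\qquad v=\epsilon y^q+\eta x^{q-1}.
\end{equation}

\begin{Lemma}\label{LemmaCusp}
Suppose that $A\rightarrow B$ is cuspidal. Then there are sequences
$$
A\rightarrow\cdots\rightarrow A_1\quad\mbox{and}\quad B\rightarrow\cdots\rightarrow C\rightarrow B_1,
$$
each consisting of $q$ quadratic transforms, with $C$ the ring immediately preceding $B_1$, such that
\begin{enumerate}
\item[1)] every regular system of parameters of $A$ contains an element which is not a monomial in $C$;
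\item[2)] $m_AC$ is not principal;
\item[3)] $A_1\rightarrow B_1$ is cuspidal.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\overline\epsilon,\overline\eta\in k$ be the residues of $\epsilon,\eta$. As $k$ has at least three elements, there is a nonzero $\alpha\in k$ for which $\gamma=\overline\epsilon\alpha+\overline\eta$ is also nonzero. Put
$$
s=\frac{x}{y},\quad t=\frac{y^q}{x^{q-1}},\qquad\mbox{so that}\qquad x=s^qt,\quad y=s^{q-1}t.
$$
Starting from $B$, perform the $q$ quadratic transforms whose successive regular parameters are
\begin{equation}\label{eqSeq}
(s,\,y),\quad (s,\,y/s),\quad\ldots,\quad (s,\,y/s^{q-2}),\quad (s,\,t-\alpha).
\end{equation}
The last ring is $B_1=B[s,t]_{(s,t-\alpha)}$. The ring $C$ before it has regular parameters $s$ and $z=y/s^{q-2}$, with $x=s^{q-1}z$ and $y=s^{q-2}z$.

1) A regular system of parameters of $A$ spans $m_A/m_A^2$, so it contains an element $g=au+bv$ with $a,b\in A$ and $b$ a unit. Then $\epsilon'=b\epsilon$ and $\eta'=b\eta+ax(1+y)$ are units of $B$, and
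\begin{equation}\label{eqThree}
g=\epsilon'y^q+\eta'x^{q-1}=s^{q(q-2)}\,z^{q-1}\,(\epsilon'z+\eta's).
\end{equation}
The elements $s$, $z$ and $\epsilon'z+\eta's$ are pairwise linearly independent in $m_C/m_C^2$, so they are three nonassociate primes of $C$. All three divide $g$, since $q\ge 3$. Thus $g$ is not a monomial in $C$.

2) The element $u$ is a unit times $s^{q(q-1)}z^q$. Comparing this with (\ref{eqThree}) for $g=v$, we see that neither of $u,v$ divides the other in $C$.

3) Let
$$
w=\frac{xv}{u}=\frac{\epsilon t+\eta}{1+y}\in B_1.
$$
Since $m_B\subset sB_1$, we have $w\equiv\overline\epsilon t+\overline\eta$ modulo $sB_1$. So $w$ is a unit of $B_1$ with residue $\gamma$. Set $y_1=\gamma t/(\alpha w)-1$. Modulo $sB_1$,
$$
w-\gamma\equiv\overline\epsilon\,(t-\alpha)\qquad\mbox{and}\qquad y_1\equiv\frac{\overline\eta}{\alpha w}\,(t-\alpha).
$$
Hence $s,y_1$ are regular parameters of $B_1$, and $w-\gamma=\lambda y_1+\mu s$ with $\lambda,\mu\in B_1$ and $\lambda$ a unit.

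Let $A\rightarrow\cdots\rightarrow A_1$ be the sequence (\ref{eqSeq}) formed with $A,u,v,\gamma^q$ in place of $B,x,y,\alpha$. Thus $A_1=A[u_1,v_1]_{(u_1,v_1)}$ has the regular parameters
$$
u_1=\frac{\gamma}{\alpha}\cdot\frac{u}{v},\qquad v_1=\frac{v^q}{u^{q-1}}-\gamma^q.
$$
We have $u/v=x/w=s^qt/w$ and $v^q/u^{q-1}=u(w/x)^q=w^q(1+y)$. Because $q$ is a power of $p$, it follows that
\begin{align*}
u_1&=s^q(1+y_1),\\
v_1&=(w-\gamma)^q+w^qy=\lambda^q\,y_1^q+(w^qt+\mu^qs)\,s^{q-1}.
\end{align*}
In particular $u_1,v_1\in m_{B_1}$, so $B_1$ dominates $A_1$. As $\lambda^q$ and $w^qt+\mu^qs$ are units of $B_1$, these equations have the form (\ref{eqCusp}).
\end{proof}

We can now finish the case $n=2$. Let $A_0\rightarrow B_0$ be the cuspidal extension (\ref{eqAB}). Repeated application of Lemma \ref{LemmaCusp} gives two infinite sequences of quadratic transforms
$$
\begin{array}{cccccc}
B_0&\rightarrow\cdots\rightarrow C_0\rightarrow&B_1&\rightarrow\cdots\rightarrow C_1\rightarrow&B_2&\rightarrow\cdots\\
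\uparrow&&\uparrow&&\uparrow&\\
A_0&\longrightarrow\ \cdots\ \longrightarrow&A_1&\longrightarrow\ \cdots\ \longrightarrow&A_2&\rightarrow\cdots
\end{array}
$$
in which every pair $A_i,C_i$ satisfies 1) and 2) of the lemma. The union of the $B_i$ is a local ring with residue field $k$. By Subsection \ref{SubVal}, it is dominated by a valuation $\nu^*$ of $K^*$ whose residue field is algebraic over $k$.

Suppose that $A'\rightarrow B'$ is a weak local monomialization of $A_0\rightarrow B_0$ along $\nu^*$. Both rings are dominated by $\nu^*$, so their residue fields are algebraic over $k$ and they have dimension two. By 2) of Lemma \ref{LemmaMon}, we may assume that $m_{A'}B'$ is not principal. By Theorem \ref{ThmFact} and the remark following it, $A'$ occurs in the lower row of the diagram and $B'$ in the upper row. Choose $i$ with
$$
B_i\subset B'\subset C_i.
$$
Since $m_{A_i}C_i$ is not principal, neither is $m_{A_i}B'$. This forces $A'=A_i$. Indeed, if these two terms of the lower row were different, the maximal ideal of the earlier one would generate a principal ideal in the later one, and hence in $B'$, which contains both.

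So $A_i$ has a regular system of parameters consisting of monomials in $B'$. By 1) of Lemma \ref{LemmaMon} they are also monomials in $C_i$. This contradicts 1) of Lemma \ref{LemmaCusp}, and proves Theorem \ref{TheoremMain} for $n=2$.

For $n>2$ we follow \cite{C3}, and carry out the above construction over the rational function field $k'=k(T_1,\ldots,T_{n-2})$. Then $K$ and $K^*$ are $n$ dimensional function fields over $k$. The rings $A$ and $B$ are algebraic local rings over $k$, being localizations of $k[T_1,\ldots,T_{n-2},u,v]$ and $k[T_1,\ldots,T_{n-2},x,y]$. An algebraic local ring over $k$ which dominates $A$ or $B$ contains $k'$, and so is an algebraic local ring over $k'$. A weak local monomialization over $k$ would therefore be one over $k'$, and we have shown that there is none. This completes the proof of Theorem \ref{TheoremMain}. \qed

\vskip .2truein

We remark finally that the theorem also holds for $k=\mathbb F_2$. For $n>2$ the proof just given applies, since $k'$ is infinite. For $n=2$, construct $\nu^*$ over $\mathbb F_4$ and restrict it to $\mathbb F_2(x,y)$. Suppose that (\ref{eqAB}) had a weak local monomialization $A'\rightarrow B'$ over $\mathbb F_2$ along this restriction. The localizations of $A'\otimes_{\mathbb F_2}\mathbb F_4$ and $B'\otimes_{\mathbb F_2}\mathbb F_4$ at the centers of $\nu^*$ are local rings of \'etale algebras over $A'$ and $B'$, so they are regular with the same regular parameters. They would form a weak local monomialization over $\mathbb F_4$, which is impossible. The same descent applies to the example of \cite{C3}.

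\end{document}
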